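\documentclass[reqno, centertags, 11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Fid}{\operatorname{Fid}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Continuous maps as quantum operations]
{\textbf{Continuous maps as quantum operations: exact representation and optimal approximation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum operations, Stone-Weierstrass theorem, Bernoulli factories, PMV-algebras.}

\begin{abstract}
We determine which maps from a compact set of density operators to density operators can be carried out with no error by a device that reads copies of its input and stops with probability one. The criterion is a pointwise approximation property by complex polynomials in a purification of the input. For smooth maps of constant rank we also find the asymptotically optimal infidelity with $k$ copies: it is $\kappa/k+o(1/k)$, for an explicit constant $\kappa$. These results sharpen the probabilistic Stone-Weierstrass theorem of Freytes, Ledda and Sergioli, and extend the known characterizations of Bernoulli factories to arbitrary mixed inputs and outputs.
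\end{abstract}
\maketitle

\section*{Introduction}

\noindent In quantum computation with mixed states \cite{AKN} every gate is linear, so a nonlinear function of a state has to be obtained from several copies of it. Motivated by the connectives of fuzzy logic, Freytes, Ledda and Sergioli \cite{FLS} proved a Stone-Weierstrass type theorem for this model (see also \cite{FSA}). Given a continuous $f:[0,1]^n\to(0,1)$ and $\epsilon>0$, they find a constant $M\geq1$ and a quantum operation on copies of qubit states $\sigma_1,\dots,\sigma_n$ whose output has probability of truth within $\epsilon$ of $\frac1M f(\mathtt p(\sigma_1),\dots,\mathtt p(\sigma_n))$. The constant $M$ depends on $\epsilon$, and the number of copies is left as an open problem.

Since that statement involves only probabilities, its strongest versions come from the theory of \emph{Bernoulli factories}. Bernstein polynomials give $M=1$ (see \cite{Dz} for a recent coherent form). If the number of copies may be random, one can also have $\epsilon=0$. Keane and O'Brien \cite{KO} characterized the functions of one coin that can be simulated exactly, and Paes Leme and Schneider \cite{PS} did so for several coins. The number of tosses needed is studied in \cite{NP,HNP,Tay}.

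Less is known when the data are quantum. Dale, Jennings and Rudolph \cite{DJR} characterized the probabilities obtainable by single-qubit operations from the states $\sqrt{1-x}\,|0\rangle+\sqrt x\,|1\rangle$. Heralded transformations of pure qubits into pure qubits are described by rational functions \cite{JZS,Hoch}. With a fixed number of copies, optimal errors have been found for particular symmetric tasks, such as the universal NOT \cite{BHW}, transposition \cite{BGSQ} and purity amplification \cite{LFIC,LTHC}.

Here we treat a general map $F$ from density operators to density operators, and prove two results which, to our knowledge, are new.
\begin{itemize}
\item Theorem \ref{main} gives a necessary and sufficient condition for $F$ to be represented exactly. The domain is any compact set of states, in any finite dimension, and the output may be mixed and of varying rank. The characterizations in \cite{PS} and \cite{DJR} are special cases.
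\item Theorem \ref{rate} gives the limit of $k$ times the least infidelity attainable with $k$ copies, for smooth $F$ of constant rank. No symmetry is assumed.
\end{itemize}
As one consequence, the state $\rho^\alpha/\tr\rho^\alpha$, $\alpha>0$, can be prepared exactly from copies of an arbitrary unknown $\rho$ if and only if $\alpha\leq1$.

Section \ref{bn} fixes the model. Section \ref{sw} proves the exact theorem, and Section \ref{copies} the theorem on the number of copies. Section \ref{appl} contains applications to probabilities, PMV-operations and spectral maps. Section \ref{final} lists what remains open.

\section{Basic notions}\label{bn}

\noindent Throughout, $H$ and $K$ are finite dimensional complex Hilbert spaces with fixed orthonormal bases, and $d=\dim H\geq2$. We write $\cL(H)$ for the operators and $\cD(H)$ for the density operators on $H$. The operator norm is $\|\cdot\|$, and $\|\cdot\|_2$ is the norm of the inner product $\langle B,A\rangle=\tr B^\dagger A$. Negative powers of a positive operator are taken on its range and vanish on its kernel.

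A linear map $\cE$ is completely positive iff it has a Kraus form $\cE(Y)=\sum_iT_iYT_i^\dagger$. It is a \emph{quantum operation} if it also preserves the trace. For a qubit we put $\mathtt p(\sigma)=\langle1|\sigma|1\rangle$ and $\rho_\lambda=\mathrm{diag}(1-\lambda,\lambda)$.

The unknown input $\rho$ ranges over a nonempty compact set $S\subseteq\cD(H)$. Several inputs are covered by taking $\rho=\sigma_1\otimes\cdots\otimes\sigma_n$.

A \emph{sequential operation} is a device which at step $k$ receives the $k$-th copy of $\rho$ and applies a quantum instrument to that copy and to its memory. According to the outcome, it either goes on, or stops and emits a system with space $K$. The event of stopping at step $k$ is described by a completely positive map $\cE_k:\cL(H^{\otimes k})\to\cL(K)$.

\begin{defi}
A map $F:S\to\cD(K)$ is \emph{representable} if some sequential operation satisfies
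\begin{equation}\label{series}
F(\rho)=\sum_{k\geq1}\cE_k(\rho^{\otimes k})\qquad\text{for all }\rho\in S.
\end{equation}
A function $f:S\to[0,1]$ is representable if the map $\rho\mapsto\rho_{f(\rho)}$ is.
\end{defi}

Thus the device stops with probability one, and the emitted system is exactly in the state $F(\rho)$ once the record of the run is discarded. If $\ran\sigma\subseteq\ran\rho$, then $\sigma\leq c\rho$ for some $c$. Hence, for every completely positive $\cE$,
\begin{equation}\label{hered}
\ran\sigma\subseteq\ran\rho\quad\Longrightarrow\quad\ran\cE(\sigma^{\otimes k})\subseteq\ran\cE(\rho^{\otimes k}).
\end{equation}
By \eqref{series}, a representable map preserves inclusions of ranges as well.

For a matrix $A$, the vector $|A\rangle=\sum A_{ab}|ab\rangle$ is a purification of $AA^\dagger$. Let $\Sigma$ be the unit sphere of $\cL(H)$ for $\|\cdot\|_2$, and let
$$X=\{A\in\Sigma: AA^\dagger\in S\}.$$
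For $A\in X$ we abbreviate $F(AA^\dagger)$ to $F[A]$. A \emph{polynomial} in $A$ always means a complex polynomial in the entries of $A$, with no complex conjugates. A \emph{polynomial matrix} is a finite matrix of such polynomials.

Finally, we measure errors relative to a state. For $\sigma\in\cD(K)$ and a matrix $B$ with $\dim K$ rows, let
$$\|B\|_\sigma=\inf\{c\geq0:BB^\dagger\leq c^2\sigma\}.$$
This equals $\|\sigma^{-1/2}B\|$ if $\ran B\subseteq\ran\sigma$, and $+\infty$ otherwise. It satisfies the triangle inequality, and
\begin{equation}\label{gauge}
\|B\|\leq\|B\|_\sigma,\qquad\|BC\|_\sigma\leq\|B\|_\sigma\|C\|,\qquad\|\sigma C\|_\sigma=\|\sigma^{1/2}C\|.
\end{equation}
If $B$ is a function on $X$, then $\|B\|_F$ denotes the function $A\mapsto\|B(A)\|_{F[A]}$.

\section{An exact Stone-Weierstrass type theorem}\label{sw}

\noindent We shall show that representability is equivalent to the following property.

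\begin{defi}
A map $F:S\to\cD(K)$ is \emph{admissible} if for each $A_0\in X$ there is a polynomial matrix $P$ such that the function $\|F-P\|_F$ is bounded on $X$, vanishes at $A_0$, and is continuous at $A_0$. We call $P$ a \emph{witness} at $A_0$.
\end{defi}

An admissible map is continuous. Indeed, $A\mapsto F[A]$ is continuous by \eqref{gauge}, and $F(\rho)=F[\rho^{1/2}]$.

Call \emph{square} a function $VV^\dagger$ on $\Sigma$, where $V$ is a polynomial matrix. A scalar square is thus a finite sum $\sum|p_i|^2$. Sums of squares, and products of a square with a scalar square, are squares. The first lemma translates between squares and completely positive maps. Its second part uses the random purification channel of Tang, Wright and Zhandry \cite{TWZ}, in the form given by Girardi, Mele and Lami \cite{GML}.

\begin{lem}\label{dict}
\begin{enumerate}
\item If $\cE$ is completely positive, then $A\mapsto\cE((AA^\dagger)^{\otimes k})$ is a square.
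\item If $Q$ is a square, there are $k\geq1$ and a completely positive $\cE$ such that
$$\int Q(AU)\,dU=\cE((AA^\dagger)^{\otimes k})\qquad(A\in\Sigma),$$
where $dU$ is the Haar probability measure on the unitary group of $H$.
\end{enumerate}
\end{lem}

\begin{proof}
1) Take $V=[\,T_1A^{\otimes k},T_2A^{\otimes k},\dots]$, where the $T_i$ are Kraus operators of $\cE$.

2) Split each column of $V$ into homogeneous parts. The integral cancels the products of parts of different degrees, because $dU$ is invariant under $U\mapsto e^{it}U$. Superfluous copies can be traced out. So it suffices to treat $Q=vv^\dagger$ with $v(A)=T|A\rangle^{\otimes k}$ for a linear map $T$.

Put $R=\int(|U\rangle\langle U|)^{\otimes k}dU$ and $\hat A=(A\otimes I)^{\otimes k}$, so that $|AU\rangle^{\otimes k}=\hat A|U\rangle^{\otimes k}$. For unitary $A$, the operator $\hat A$ commutes with $R$, hence with $R^{1/2}$. A polynomial that vanishes on the unitary group is zero, so $\hat A$ commutes with $R^{1/2}$ for every $A$. Therefore
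$$\int Q(AU)\,dU=T\hat AR\hat A^\dagger T^\dagger=TR^{1/2}(AA^\dagger\otimes I)^{\otimes k}R^{1/2}T^\dagger,$$
which has the required form.
\end{proof}

The next lemma captures a fixed fraction of $F$ from below. It needs only an elementary density property of scalar squares; for much finer results on such squares see \cite{Qu,CD}.

\begin{lem}\label{below}
If $F$ is admissible, there are $k$ and a completely positive $\cE$ such that $\cE(\rho^{\otimes k})\leq F(\rho)$ and $\tr\cE(\rho^{\otimes k})\geq\frac23$ for all $\rho\in S$.
\end{lem}

\begin{proof}
a) Every continuous $\theta:\Sigma\to[0,\infty)$ is a uniform limit of scalar squares. To see this, let
$$h_m(A)=\frac{\int_\Sigma\theta(B)\,|1+\langle B,A\rangle|^{2m}\,dB}{\int_\Sigma|1+\langle B,A\rangle|^{2m}\,dB}.$$
By symmetry the denominator does not depend on $A\in\Sigma$. The numerator is a positive semidefinite Hermitian form in the monomials of degree at most $m$, so $h_m$ is a scalar square. The function $|1+\langle B,A\rangle|$ attains its maximum only at $B=A$. Hence the normalized kernel concentrates there, uniformly in $A$ by symmetry, and $h_m\to\theta$ uniformly.

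\smallskip
b) Let $P$ be a witness at $A_0$, and put $V=P\,F[A_0]^{-1/2}$. By \eqref{gauge},
$$\|V\|_F\leq\|F^{1/2}F[A_0]^{-1/2}\|+\|P-F\|_F\,\|F[A_0]^{-1/2}\|.$$
The right side is bounded on $X$ and tends to $1$ at $A_0$. Moreover, $VV^\dagger$ equals $F[A_0]$ at $A_0$. By compactness we obtain a finite open cover $(N_i)$ of $X$, squares $Q_i$ and constants $c_i\geq1$ such that
$$Q_i\leq c_iF\ \text{ on }X,\qquad Q_i\leq\tfrac{11}{10}F\ \text{ and }\ \tr Q_i\geq\tfrac9{10}\ \text{ on }N_i.$$

\smallskip
c) Take a partition of unity $(\theta_i)$ on $X$ subordinate to $(N_i)$, and extend each $\theta_i$ to a nonnegative continuous function on $\Sigma$. By a) there are scalar squares $h_i$ with $|h_i-\theta_i|\leq(10\sum_jc_j)^{-1}$. On $X$,
$$\sum_ih_iQ_i\leq\sum_i\theta_iQ_i+\tfrac1{10}F\leq\tfrac65F,\qquad\tr\sum_ih_iQ_i\geq\tfrac9{10}-\tfrac1{10}=\tfrac45.$$
So the square $Q=\frac56\sum_ih_iQ_i$ satisfies $Q\leq F$ and $\tr Q\geq\frac23$ on $X$. Both $X$ and $F$ are invariant under $A\mapsto AU$, and Lemma \ref{dict}(2) concludes the proof.
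\end{proof}

\begin{lem}\label{step}
Let $F$ and $\cE$ be as in Lemma \ref{below}, and let $G(\rho)=\cE(\rho^{\otimes k})/\tr\cE(\rho^{\otimes k})$. Then $F=\frac13G+\frac23F_1$ for an admissible map $F_1:S\to\cD(K)$.
\end{lem}

\begin{proof}
Put $F_1=\frac32F-\frac12G$. Its trace is $1$, and $G\leq\frac32F$ gives $F_1\geq\frac34F$. Hence $F_1$ takes values in $\cD(K)$, and $\|\cdot\|_{F_1}\leq\frac2{\sqrt3}\|\cdot\|_F$.

By Lemma \ref{dict}(1), $G=VV^\dagger/q$ on $X$, where $\|V\|_F\leq1$ and $q\geq\frac23$ is continuous. If $P$ is a witness for $F$ at $A_0$, put $P_1=\frac32P-\frac12VV(A_0)^\dagger/q(A_0)$. This is a polynomial matrix, and
$$\|F_1-P_1\|_F\leq\frac32\|F-P\|_F+\frac12\Big\|\frac Vq-\frac{V(A_0)}{q(A_0)}\Big\|.$$
Thus $P_1$ is a witness for $F_1$ at $A_0$.
\end{proof}

We can now prove the main theorem. The device of repeatedly splitting off a fixed fraction of the target is due to Keane and O'Brien \cite{KO}, and is also used in \cite{DJR,PS}.

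\begin{theo}\label{main}
Let $S\subseteq\cD(H)$ be compact and let $F:S\to\cD(K)$ be any map. The following are equivalent:
\begin{enumerate}
\item $F$ is representable;
\item $F$ is admissible;
\item there are completely positive maps $\mathcal G_j$, with $\tr\mathcal G_j(\rho^{\otimes k_j})>0$ on $S$, such that
$$F(\rho)=\sum_{j\geq1}\frac13\Big(\frac23\Big)^{j-1}\frac{\mathcal G_j(\rho^{\otimes k_j})}{\tr\mathcal G_j(\rho^{\otimes k_j})}\qquad(\rho\in S).$$
\end{enumerate}
\end{theo}

\begin{proof}
$(2)\Rightarrow(3)$. Iterate Lemma \ref{step}. After $j$ steps the remainder has norm at most $(2/3)^j$.

\smallskip
$(3)\Rightarrow(1)$. After rescaling, $\mathcal G_j$ does not increase the trace, so it is one outcome of an instrument on $k_j$ copies. The device runs through $j=1,2,\dots$ and selects the current index with probability $\frac13$. It then applies the corresponding instrument to fresh copies until the outcome $\mathcal G_j$ occurs. It stops with probability one, and emits $F(\rho)$.

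\smallskip
$(1)\Rightarrow(2)$. Fix $A_0\in X$. On the space of functions $B:X\to\cL(K)$ for which $\|B\|_F$ is bounded, consider the seminorm
$$\nu(B)=\lim_{s\downarrow0}\ \sup\{\|B(A)\|_{F[A]}:A\in X,\ \|A-A_0\|_2\leq s\}.$$
This space contains $F$. Let $\mathcal M$ be the set of polynomial matrices that belong to it. We must find $P\in\mathcal M$ with $\nu(F-P)=0$.

a) By Lemma \ref{dict}(1), the $n$-th partial sum of \eqref{series} is a square $V_nV_n^\dagger\leq F$. The remainder $R_n=F-V_nV_n^\dagger$ satisfies $0\leq R_n\leq F$. Its trace $t_n=1-\tr V_nV_n^\dagger$ is continuous and tends to $0$ pointwise. Since $\|V_n\|_F\leq1$, the matrix $P_n=V_nV_n(A_0)^\dagger$ lies in $\mathcal M$, and
$$F-P_n=R_n^{1/2}R_n^{1/2}+V_n(V_n-V_n(A_0))^\dagger.$$
As $\|R_n^{1/2}\|_F\leq1$, we get $\|F-P_n\|_F\leq t_n^{1/2}+\|V_n-V_n(A_0)\|$. Hence $\nu(F-P_n)\leq t_n(A_0)^{1/2}\to0$.

b) The set $\mathcal M$ is a submodule of a free module of finite rank over the polynomial ring. By Hilbert's basis theorem it has generators $M_1,\dots,M_s$. Let $\mathcal V$ be their linear span over $\mathbb C$. Write $P_n=\sum_ia_iM_i$ with polynomials $a_i$. Each $\|M_i\|_F$ is bounded and each $a_i$ is continuous, so $\nu(P_n-\sum_ia_i(A_0)M_i)=0$. Together with a), this gives $\inf_{P\in\mathcal V}\nu(F-P)=0$.

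In the quotient by the kernel of $\nu$, which is a normed space, the image of $\mathcal V$ is finite dimensional and therefore closed. So the infimum is attained.
\end{proof}

Part b) also shows that the degree of the witnesses can be bounded independently of $A_0$.

\begin{cor}\label{const}
A continuous map $F$ of constant rank is representable iff for each $A_0\in X$ there is a polynomial matrix $P$ with $P(A_0)=F[A_0]$ and $\ran P(A)\subseteq\ran F[A]$ on $X$. In particular, every continuous map with invertible values is representable.
\end{cor}

\begin{proof}
The nonzero eigenvalues of $F$ are bounded away from $0$. So $\|B\|_{F[A]}$ and $\|B\|$ are comparable, uniformly in $A$, on matrices with $\ran B\subseteq\ran F[A]$. For invertible values, take $P$ constant.
\end{proof}

For $f:[0,1]^n\to(0,1)$ the state $\rho_f$ is invertible, so with a sequential operation the theorem of \cite{FLS} holds with $M=1$ and $\epsilon=0$. For an arbitrary continuous $F$, we may represent $(1-\epsilon)F+\epsilon I/\dim K$ and interrupt the device after many steps. This recovers the fact, also clear from tomography, that $F$ is a uniform limit of quantum operations on finitely many copies.

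The criteria of \cite{KO,DJR,PS} consist of continuity and lower bounds. For quantum outputs such conditions are not enough. Take the inputs $\psi_z=(|0\rangle+z|1\rangle)/\sqrt{1+z^2}$, $z\in[-1,1]$, and the two targets
$$\frac1{1+z^2}\begin{pmatrix}1&z/2\\z/2&z^2\end{pmatrix},\qquad\frac1{1+z^2}\begin{pmatrix}1&|z|/2\\|z|/2&z^2\end{pmatrix}.$$
Both are continuous, and each dominates one third of the other. The first is a partial dephasing of one copy. The second is not representable: a witness at $|0\rangle\langle0|$ would have lower left entry $|z|/2+o(|z|)$ along the curve $A=|\psi_z\rangle\langle0|$, whereas that entry is a smooth function of $z$.

\section{The optimal number of copies}\label{copies}

\noindent We now fix the number of copies. With $\Fid(\tau,\sigma)=\big(\tr\sqrt{\tau^{1/2}\sigma\tau^{1/2}}\big)^2$, the least worst-case infidelity is
$$e_k(F)=\min_{\cE}\ \max_{\rho\in S}\ \big[1-\Fid(F(\rho),\cE(\rho^{\otimes k}))\big],$$
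where $\cE$ ranges over quantum operations.

In this section $1\leq r\leq d$, and $S$ is the closure of a nonempty relatively open subset $O$ of the states of rank at most $r$. The map $F:S\to\cD(K)$ has constant rank and is \emph{smooth}, meaning that it extends to a smooth Hermitian-valued map on a neighbourhood of $S$ in the Hermitian operators.

Let $W=F^{1/2}$ and let $\Pi$ be the projection onto $\ker F$. The nonzero eigenvalues of $F$ stay away from $0$, so $W$ and $\Pi$ are smooth too. We normalize the extension of $W$ so that $\tr W^2=1$ near $S$. Let $W'_\rho$ be its derivative at $\rho$, extended complex-linearly to $\cL(H)$.

Given $\rho\in S$, choose a $d\times r$ matrix $A$ with $AA^\dagger=\rho$, and complete it to an orthonormal basis $A,B_1,\dots,B_N$ of the $d\times r$ matrices. Define
\begin{equation}\label{kappa}
\kappa(\rho)=\sum_{j=1}^N\big\|\Pi(\rho)\,W'_\rho(AB_j^\dagger)\big\|_2^2.
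\end{equation}
We need two other expressions for this number. First, define $L_{ab}(\rho)\in\cL(H)$ by
$$\tr(L_{ab}(\rho)Y)=W'_\rho\big(Y-(\tr Y)\rho\big)_{ab}\qquad(Y\in\cL(H)).$$
Then $\langle A,L_{ab}A\rangle=0$ and $\langle B_j,L_{ab}A\rangle=W'_\rho(AB_j^\dagger)_{ab}$. By Parseval's identity,
\begin{equation}\label{kappa1}
\kappa(\rho)=\sum_{a,b}\Big\|\sum_c\Pi(\rho)_{ac}L_{cb}(\rho)A\Big\|_2^2.
\end{equation}
Since $\|LA\|_2^2=\tr(L^\dagger L\rho)$, it follows that $\kappa$ is continuous and does not depend on the choice of $A$ and $B_j$.

Second, let $\rho\in O$. For small $z\in\mathbb C^N$ put
$$A(z)=\frac{A+\sum_jz_jB_j}{\sqrt{1+|z|^2}},\qquad\rho(z)=A(z)A(z)^\dagger\in O,$$
and regard $F$, $W$, $\Pi$ as functions of $z$. Write $\partial_j=\partial/\partial z_j$ and $\bar\partial_j=\partial/\partial\bar z_j$. We have $\bar\partial_j\rho(0)=AB_j^\dagger$, and $\Pi W=0$ gives $\Pi\bar\partial_jW=-C_jW$, where $C_j=\Pi\bar\partial_j\Pi$. Thus
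\begin{equation}\label{kappa2}
\kappa(\rho)=\beta(0),\qquad\text{where}\quad\beta(z)=\sum_j\tr(C_jFC_j^\dagger).
\end{equation}
So $\kappa$ is independent of the chosen extension. It measures how far the range of $F$ is from varying holomorphically with the purification.

\begin{lem}\label{fid}
Let $\sigma\in\cD(K)$ and $\ell=\tr(\Pi(\rho)\sigma)$. Then, uniformly in $\rho\in S$,
$$\ell\leq1-\Fid(F(\rho),\sigma)\leq\ell+O(\|\sigma-F(\rho)\|^2).$$
\end{lem}

\begin{proof}
The case $\ell=1$ is trivial. Otherwise put $\sigma'=(I-\Pi)\sigma(I-\Pi)/(1-\ell)$. Then $\Fid(F,\sigma)=(1-\ell)\Fid(F,\sigma')$, which gives the first inequality. For the second we may assume that $\sigma$ is close to $F$, and then $\sigma'-F=O(\|\sigma-F\|)$. We have
$$\Fid(F,\sigma')^{1/2}\geq\tr\big(F^{1/2}\sigma'^{1/2}\big)=1-\tfrac12\|F^{1/2}-\sigma'^{1/2}\|_2^2.$$
On $\ran F$ both $F$ and $\sigma'$ are bounded below, and on such matrices the square root is Lipschitz.
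\end{proof}

For the upper bound we first locate the input roughly, as is customary in state estimation \cite{GM}. We then apply the linearization of $W$ coherently to the remaining copies.

\begin{lem}\label{upper}
$\limsup_k k\,e_k(F)\leq\max_S\kappa$.
\end{lem}

\begin{proof}
All estimates below are uniform on $S$. Put $\delta=k^{-2/5}$.

a) Measure $\lceil k^{9/10}\rceil$ copies with a fixed informationally complete measurement. Invert the observed frequencies linearly, and let $\tau$ be a point of $S$ nearest to the result. By Hoeffding's inequality, $\|\tau-\rho\|_2\leq\delta$ except with probability $O(\exp(-ck^{1/10}))$. There remain $n\sim k$ copies.

\smallskip
b) Let $w=|W(\tau)\rangle\in K\otimes K$. Define $T:H^{\otimes n}\to K\otimes K\otimes H^{\otimes n}$ by
$$T=\sum_{a,b}|ab\rangle\otimes\frac1n\sum_{i=1}^nL_{ab}(\tau)^{(i)},$$
where the superscript indicates the factor acted upon. Differentiating $\tr W^2=1$ gives $\sum_{a,b}\overline{W(\tau)_{ab}}\,L_{ab}(\tau)=0$. Hence $J=w\otimes I+T$ satisfies $J^\dagger J=I+T^\dagger T$. We apply the isometry $J(I+T^\dagger T)^{-1/2}$ and keep only the first factor $K$. Steps a) and b) together define a quantum operation.

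\smallskip
c) Suppose $\|\tau-\rho\|_2\leq\delta$, and purify the $n$ copies by $\xi=|A\rangle^{\otimes n}$. Write $T=\mu\otimes I+T_0$ with $\mu=|W'_\tau(\rho-\tau)\rangle$. Then $\mu=O(\delta)$ and $w+\mu=|W(\rho)\rangle+O(\delta^2)$.

Each component of $T_0$ is an average of $n$ bounded operators, which act on distinct factors and have mean zero in $\rho$. In the expectation of a product of such averages, every term in which some factor occurs exactly once vanishes. Hence $T_0\xi$ is orthogonal to $K\otimes K\otimes\xi$, and
$$\|T_0\xi\|^2=O(n^{-1}),\qquad\|T_0^\dagger(\mu\otimes\xi)\|^2=O(\delta^2n^{-1}),\qquad\|T_0^\dagger T_0\xi\|^2=O(n^{-2}).$$
By the same rule and \eqref{kappa1}, $\|\Pi(\rho)T_0\xi\|^2=(\kappa(\rho)+O(\delta))/n$.

Since $n^{-1/2}=O(\delta)$, these bounds give $\|T^\dagger T\xi\|=O(\delta^2)$. Now $0\leq1-(1+t)^{-1/2}\leq t/2$ for $t\geq0$, and $\|J\|=O(1)$. So the isometry sends $\xi$ to
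$$J\xi+O(\delta^2)=|W(\rho)\rangle\otimes\xi+T_0\xi+O(\delta^2).$$
By the orthogonality just noted, the cross terms between the first two summands vanish under the partial trace. Also, $\Pi(\rho)$ annihilates the first summand. The output state $\sigma$ therefore satisfies
$$\sigma=F(\rho)+O(\delta^2),\qquad\tr(\Pi(\rho)\sigma)=\big(\|\Pi(\rho)T_0\xi\|+O(\delta^2)\big)^2=\frac{\kappa(\rho)+o(1)}k.$$
Both estimates survive averaging over $\tau$, including the exceptional event in a). Since $\delta^4=o(1/k)$, Lemma \ref{fid} gives the claim.
\end{proof}

The lower bound uses the integration by parts behind the $L^2$ estimates for the $\bar\partial$ operator \cite{Hor}. It is a counterpart of the noise bound for phase-conjugating amplifiers \cite{Cav}.

\begin{lem}\label{lower}
$\liminf_k k\,e_k(F)\geq\kappa(\rho)$ for every $\rho\in O$.
\end{lem}

\begin{proof}
We may assume $\kappa(\rho)>0$. Let $\Omega$ be a small ball about $0$ in the coordinates $z$, and $|\Omega|$ its volume. Apply a Stinespring isometry of an optimal $k$-copy operation to $|A(z)\rangle^{\otimes k}$. This gives a unit vector $\Psi(z)\in K\otimes E$, for some auxiliary space $E$.

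By Lemma \ref{fid}, $\|\Pi\Psi\|^2\leq e_k$. By Lemma \ref{upper}, $e_k\to0$, so the reduced state of $\Psi$ on $K$ tends to $F$. Hence, uniformly on $\Omega$,
\begin{equation}\label{cj}
\sum_j\|C_j\Psi\|^2=\beta+o(1).
\end{equation}
Put $\varphi=\log(1+|z|^2)$ and
$$\bar D_j=\bar\partial_j+\tfrac k2\bar\partial_j\varphi,\qquad D_j=\partial_j-\tfrac k2\partial_j\varphi.$$
Since $e^{k\varphi/2}\Psi$ is a polynomial in $z$, we have $\bar D_j\Psi=0$. The formal adjoint of $\bar D_j$ for Lebesgue measure is $-D_j$, and $[D_j,\bar D_i]=k\,\partial_j\bar\partial_i\varphi$. The matrix
$$\partial_j\bar\partial_i\varphi=\frac{\delta_{ij}}{1+|z|^2}-\frac{z_i\bar z_j}{(1+|z|^2)^2}$$
is at most the identity.

Fix a smooth $\chi:\Omega\to[0,1]$ of compact support, with $\chi(0)>0$, and let $\gamma_j=\chi C_j\Psi$. We have $\bar D_j(\Pi\Psi)=(\bar\partial_j\Pi)\Psi$ and $\Pi\gamma_j=\gamma_j$. Therefore
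\begin{align}
\int\chi\sum_j\|C_j\Psi\|^2&=\sum_j\int\langle\gamma_j,\bar D_j(\Pi\Psi)\rangle=-\int\Big\langle\sum_jD_j\gamma_j,\Pi\Psi\Big\rangle\notag\\
&\leq(e_k|\Omega|)^{1/2}\Big(\int\Big\|\sum_jD_j\gamma_j\Big\|^2\Big)^{1/2}.\label{cs}
\end{align}
Two integrations by parts and the commutation rule give
$$\int\Big\|\sum_jD_j\gamma_j\Big\|^2=\sum_{i,j}\int\langle\bar D_j\gamma_i,\bar D_i\gamma_j\rangle+k\sum_{i,j}\int(\partial_j\bar\partial_i\varphi)\langle\gamma_i,\gamma_j\rangle.$$
Here $\bar D_i\gamma_j=\big(\bar\partial_i(\chi C_j)\big)\Psi$ is bounded independently of $k$. Since $\chi^2\leq\chi$, the right side is at most $O(1)+k\int\chi\sum_j\|C_j\Psi\|^2$. Inserting this in \eqref{cs} and using \eqref{cj}, we find
$$\liminf_kk\,e_k\geq\frac1{|\Omega|}\int\chi\beta.$$
Let $\chi$ increase to $1$, and then shrink $\Omega$. By \eqref{kappa2} the right side tends to $\kappa(\rho)$.
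\end{proof}

Since $\kappa$ is continuous and $O$ is dense in $S$, the two lemmas prove our second theorem.

\begin{theo}\label{rate}
Let $S$ be the closure of a nonempty relatively open set of states of rank at most $r$, and let $F:S\to\cD(K)$ be smooth and of constant rank. Then
$$\lim_{k\to\infty}k\,e_k(F)=\max_{\rho\in S}\kappa(\rho).$$
If this number is positive, the least number of copies that achieves infidelity $\epsilon$ is asymptotic to $\epsilon^{-1}\max_S\kappa$ as $\epsilon\to0$.
\end{theo}

For the transposition of pure states, \eqref{kappa} gives $\kappa=d-1$, in agreement with \cite{BHW,BGSQ}. As a second example, suppose that the eigenvalues $\lambda_1\geq\dots\geq\lambda_d$ of $\rho$ satisfy $\lambda_s>\lambda_{s+1}$ on $S$. Let $F(\rho)$ be the normalized projection onto the first $s$ eigenvectors. First order perturbation theory and \eqref{kappa1} give
$$\kappa(\rho)=\frac1s\sum_{j\leq s<i}\frac{\lambda_i}{(\lambda_j-\lambda_i)^2}.$$
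For $s=1$ this is the constant known from purity amplification \cite{LFIC,LTHC}.

On pure inputs our two theorems combine into a dichotomy.

\begin{cor}\label{gap}
Let $S$ be the set of all pure states, and let $F$ be smooth and of constant rank. Then $F$ is representable iff $e_k(F)=o(1/k)$.
\end{cor}

\begin{proof}
By Theorem \ref{rate}, $e_k=o(1/k)$ iff $\Pi\bar\partial W=0$ everywhere. If $\ran F$ is written locally as the graph of a matrix function, this is the Cauchy-Riemann equation for that function. So it holds iff $\ran F$ is a holomorphic subbundle of the trivial bundle with fibre $K$ over the projective space of $H$.

If $F$ is representable, its range at $\psi$ is spanned by the vectors $T\psi^{\otimes k}$, where $T$ runs over the Kraus operators in \eqref{series}. Hence the subbundle is holomorphic.

Conversely, by Serre's theorem \cite{Ser}, a holomorphic vector bundle on projective space is generated by global sections after tensoring with $\mathcal O(m)$, for large $m$. In our case the sections are homogeneous polynomial vectors $v(\psi)$ with values in $\ran F(|\psi\rangle\langle\psi|)$. Given $A_0=|\psi_0\rangle\langle u|$, choose such vectors $v_b$ whose values at $\psi_0$ are the columns of $F[A_0]$. The matrix with columns $v_b(Au)$ satisfies the condition of Corollary \ref{const}.
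\end{proof}

\section{Representing probabilities, PMV-operations and spectral maps}\label{appl}

\noindent For functions with values in $[0,1]$, admissibility has a geometric form. Call $Z\subseteq S$ \emph{algebraic} if $\{A\in X:AA^\dagger\in Z\}$ is the set of common zeros in $X$ of finitely many polynomials. By Lemma \ref{dict}(2) and \eqref{hered}, an algebraic set that contains $\rho$ also contains each $\sigma\in S$ with $\ran\sigma\subseteq\ran\rho$. Distances are taken in $\|\cdot\|_2$, with $\dist(\rho,\emptyset)=1$.

We use the \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR}: if $u,v$ are continuous semialgebraic functions on a compact semialgebraic set, and $v$ vanishes wherever $u$ does, then $|v|^N\leq c|u|$ for some $N$ and $c$.

\begin{theo}\label{prob}
Let $S$ be compact and semialgebraic. A function $f:S\to[0,1]$ is representable iff it is continuous and, for both $g=f$ and $g=1-f$:
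\begin{enumerate}
\item the set $Z=g^{-1}(0)$ is algebraic;
\item $g(\rho)\geq c\,\dist(\rho,Z)^m$ on $S$, for some $c>0$ and some integer $m\geq1$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $f$ be representable. It is continuous by Theorem \ref{main}. By \eqref{series} and Lemma \ref{dict}(1), $g[A]=\sum_{i\geq1}|p_i(A)|^2$ on $X$, for certain polynomials $p_i$. The ideal they generate is generated by $p_1,\dots,p_n$ for some $n$. So $h=\sum_{i\leq n}|p_i|^2\leq g$ has the same zeros in $X$ as $g$, which proves (1). The \L ojasiewicz inequality for $u=h$ and $v=\dist(AA^\dagger,Z)$ proves (2).

Conversely, let $p_1,\dots,p_n$ define $Z$. By (2) and the \L ojasiewicz inequality, $|p_i|^{2N}\leq c'g$ on $X$ for some $N$ and $c'$. Fix $A_0\in X$. If $g[A_0]=0$, put $p_g=0$. Otherwise choose $i$ with $p_i(A_0)\neq0$ and put $p_g=g[A_0]\,(p_i/p_i(A_0))^N$. In both cases $|g-p_g|/\sqrt g$, read as $0$ where $g=0$, is bounded, vanishes at $A_0$ and is continuous there. Hence $\mathrm{diag}(p_{1-f},p_f)$ is a witness for $\rho_f$.
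\end{proof}

For the inputs $\rho_{x_1}\otimes\cdots\otimes\rho_{x_n}$, the algebraic sets are the unions of closed faces of the cube. Indeed, each face is cut out by linear equations in $A$, and the remark on ranges excludes all other sets. Theorem \ref{prob} is then equivalent to the theorem of Paes Leme and Schneider \cite{PS}.

For the inputs $\phi_x=\sqrt{1-x}\,|0\rangle+\sqrt x\,|1\rangle$, the proper algebraic subsets are the finite ones. Apart from the constants $0$ and $1$, we find exactly the class that Dale, Jennings and Rudolph \cite{DJR} obtain with single-qubit operations. So multi-qubit operations do not enlarge that class, as they conjectured.

For an example outside both settings, take $S=\cD(H)$ and $f(\rho)=-a\tr\rho\log\rho$. The zeros of $f$ are the pure states, which are cut out by the $2\times2$ minors of $A$, and $f(\rho)\geq a(1-\|\rho\|)$. So $f$ is representable for $0<a<1/\log d$. For $a=1/\log d$ it is not, because $\{I/d\}$ is not algebraic.

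\medskip
The standard PMV-algebra is $[0,1]$ with the product, $\neg x=1-x$ and $x\oplus y=\min(1,x+y)$. Its term functions are continuous and semialgebraic, so for them condition (2) of Theorem \ref{prob} is automatic.

\begin{cor}
Let $t:[0,1]^n\to[0,1]$ be a PMV term function.
\begin{enumerate}
\item On arbitrary qubit states, $t(\mathtt p(\sigma_1),\dots,\mathtt p(\sigma_n))$ is representable iff $t^{-1}(0)$ and $t^{-1}(1)$ are unions of closed faces of the cube.
\item On the pure states $\phi_{x_1}\otimes\cdots\otimes\phi_{x_n}$, the function $t(x_1,\dots,x_n)$ is representable whenever $t^{-1}(0)$ and $t^{-1}(1)$ are zero sets, in the cube, of real polynomials.
\end{enumerate}
\end{cor}

\begin{proof}
1) Necessity follows by restriction to diagonal inputs. For sufficiency, the conditions $\mathtt p(\sigma_i)=0$ and $\mathtt p(\sigma_i)=1$ are again linear equations in $A$. (This part also follows from \cite{PS}.)

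2) The coordinates $\psi_s$, $s\in\{0,1\}^n$, of the input vector satisfy $\sum_s\psi_s^2=1$ and $\sum_{s_i=1}\psi_s^2=x_i$. So a real polynomial in $x$ can be written as a homogeneous polynomial in $\psi$. The columns of $A\in X$ are multiples of $\psi$, not all zero. Imposing the equation on every column shows that the zero set is algebraic.
\end{proof}

For instance, $|x-y|=\neg(\neg x\oplus y)\oplus\neg(\neg y\oplus x)$ is representable on these pure states, but not on mixed ones. The sum $x\oplus y$, approximated in \cite{FLS}, is representable on neither. Indeed, it equals $1$ on an open part of the square, and a polynomial that vanishes on the corresponding pure inputs vanishes on all of them, by analyticity.

\medskip
Our last application concerns outputs of varying rank.

\begin{theo}\label{spec}
Let $g:[0,1]\to[0,\infty)$ be continuous, with $\tr g(\rho)>0$ for all $\rho\in\cD(H)$. The map $F(\rho)=g(\rho)/\tr g(\rho)$ is representable on $\cD(H)$ iff there is $c>0$ such that $g(t)\geq ct$ on $[0,1]$.
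\end{theo}

\begin{proof}
Suppose $g(t)\geq ct$. If $g(0)>0$, Corollary \ref{const} applies, so let $g(0)=0$. Fix $A_0$, and write $\rho_0=A_0A_0^\dagger$ and $\rho=AA^\dagger$. Put $C(A)=A^\dagger F(\rho)\rho_0^{-1}$ and $P(A)=A\,C(A_0)$. Since $F(\rho)$ commutes with $\rho$,
$$F-P=F\,(I-\rho\rho_0^{-1})+A\,(C(A)-C(A_0)).$$
By \eqref{gauge},
$$\|F-P\|_F\leq\|F^{1/2}(I-\rho\rho_0^{-1})\|+\|A\|_F\,\|C(A)-C(A_0)\|.$$
The first term is continuous, and it vanishes at $A_0$ because $g(0)=0$. In the second, $C$ is continuous, and $\|A\|_F$ is bounded because $F(\rho)\geq c'\rho$ for some $c'>0$. So $P$ is a witness.

Conversely, let $F$ be representable.

a) Each $t\in(0,1)$ is an eigenvalue of some invertible $\rho$. By \eqref{hered}, $\ran F(\rho)\supseteq\ran F(I/d)=H$. Hence $g(t)>0$.

b) Fix a unit vector $u_0$ and a Kraus operator $T$ of some $\cE_k$ in \eqref{series} with $Tu_0^{\otimes k}\neq0$. Then $v(u)=Tu^{\otimes k}$ lies in $\ran F(|u\rangle\langle u|)$ for every unit vector $u$. If $g(1)=0$, then $\langle u,v(u)\rangle=0$ for all $u$. This is a polynomial identity in $u$ and $\bar u$, and it forces $v=0$. Hence $g(1)>0$.

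c) It remains to bound $g$ near $0$ when $g(0)=0$. In that case $v(u)$ is a multiple of $u$. Take a unit vector $u_1\perp u_0$ and write $v(u_0+su_1)=\lambda(s)(u_0+su_1)$, where $\lambda$ is a polynomial and $\lambda(0)\neq0$. Differentiation at $s=0$ gives $\sum_i\langle u_1,T\xi_i\rangle=\lambda(0)$, where $\xi_i$ is $u_0^{\otimes k}$ with its $i$-th factor replaced by $u_1$. So $\langle u_1,T\xi_i\rangle\neq0$ for some $i$.

For $\rho=(1-t)|u_0\rangle\langle u_0|+t|u_1\rangle\langle u_1|$ we have $\rho^{\otimes k}\geq t(1-t)^{k-1}|\xi_i\rangle\langle\xi_i|$. Therefore
$$\frac{g(t)}{\tr g(\rho)}=\langle u_1,F(\rho)u_1\rangle\geq t(1-t)^{k-1}|\langle u_1,T\xi_i\rangle|^2.$$
Since $\tr g(\rho)$ is bounded below, $g(t)\geq ct$ near $0$.
\end{proof}

Thus $\sqrt\rho/\tr\sqrt\rho$ can be prepared exactly from copies of an arbitrary unknown state, although it is not even Lipschitz, while the rational map $\rho^2/\tr\rho^2$ cannot.

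\section{Conclusions and open problems}\label{final}

\noindent Theorem \ref{main} identifies all the maps between density operators, on a compact domain, that can be carried out exactly from copies of the input. Apart from discontinuity, the only obstruction lies in the way the output becomes singular. For smooth maps of constant rank, Theorem \ref{rate} turns the local part of this obstruction into the leading term of the optimal error. Some questions are not answered here.

\begin{enumerate}
\item The proof of Theorem \ref{main} uses compactness, and bounds neither the stopping time nor the number of gates. For classical inputs and targets in $(0,1)$, the attainable tails are known \cite{NP,HNP,Tay}. Which admissible maps can be represented with a bounded expected number of copies?

\item Theorem \ref{rate} gives only $e_k=o(1/k)$ when $\kappa$ vanishes identically, and it does not cover maps whose rank varies. What is the order of $e_k$ for $\rho^\alpha/\tr\rho^\alpha$ on all of $\cD(H)$, when $\alpha>1$?
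\end{enumerate}

\end{document}
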